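\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ant}{\mathsf{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

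\title[Dual graded graphs and towers of Hopf algebras]{Dual graded graphs and Bratteli diagrams of towers of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which self-dual graded graphs are Bratteli diagrams of towers of semisimple Hopf algebras, or equivalently of towers of fusion categories. If induction and restriction along $\C=H_0\subset H_1\subset\cdots$ satisfy $\Res\Ind-\Ind\Res=rI$, then the diagram is a product of rescaled copies of Young's lattice, and $H_n\cong H_1^{\otimes n}\rtimes S_n$ as a tower of algebras. When $r=1$ the tower consists of the group algebras of the symmetric groups, with their usual coproducts. The cocommutative case gives Gaetz's conjecture that every $r$-dual tower of groups is a tower of wreath products. The theorem fails at the level of characters: the Young--Fibonacci lattice is the branching graph of a tower of fusion rings.
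\end{abstract}

\maketitle

\section{Introduction}

\subsection{Differential posets and dual graded graphs}

Much of the enumerative theory of Young's lattice $Y$ follows from one commutation relation between adding and removing a box. Stanley \cite{Stanley} and Fomin \cite{Fomin} took this relation as an axiom.

By a \emph{graded graph} we mean a multigraph $P$ whose vertex set is divided into finite ranks $P_0,P_1,\dots$, with $|P_0|=1$ and with edges only between consecutive ranks. We write $P_{[0,n]}$ for the part of $P$ in ranks at most $n$, and give $\Q P$ the inner product in which the vertices are orthonormal. The operator $U$ sends a vertex to the sum of its neighbors in the next rank, counted with multiplicity, and $D$ is the adjoint of $U$.

\begin{definition}
Let $r$ be a positive integer. A graded graph is an \emph{$r$-dual graded graph} if $DU-UD=rI$. It is an \emph{$r$-differential poset} if it also has no multiple edges.
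\end{definition}

These are the self-dual graphs in Fomin's terminology. Let $dY$ be Young's lattice with each edge given multiplicity $d$. The Cartesian product $(d_1Y)\times\cdots\times(d_kY)$ is an $r$-dual graded graph with $r=\sum d_i^2$. There are many other examples, of which the best known is the $1$-differential Young--Fibonacci lattice.

\subsection{Towers of Hopf algebras}

All algebras and modules are finite-dimensional over $\C$. A \emph{tower of Hopf algebras} is an infinite sequence $\mf H:\C=H_0\subset H_1\subset\cdots$ of semisimple Hopf algebras, each a Hopf subalgebra of the next. Its \emph{Bratteli diagram} $P(\mf H)$ has the irreducible $H_n$-modules in rank $n$, and its edges record the multiplicities in restriction. Thus $D$ is restriction and $U$ is induction.

\begin{definition}
The tower $\mf H$ is \emph{$r$-dual} if $P(\mf H)$ is an $r$-dual graded graph, that is, if
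\begin{equation}\label{eq:dual}
\Res\Ind-\Ind\Res=rI
\end{equation}
on the Grothendieck group of every $H_n$. Here $\Res=0$ for $n=0$.
\end{definition}

For group algebras these are the dual towers of groups of Miller and Reiner \cite{MR} and Gaetz \cite{Gaetz}.

\begin{example}\label{ex:wreath}
Let $H$ be a semisimple Hopf algebra of dimension $r$ whose irreducible modules have dimensions $d_1,\dots,d_k$. The wreath products $H\wr S_n=H^{\otimes n}\rtimes S_n$ form an $r$-dual tower with diagram $(d_1Y)\times\cdots\times(d_kY)$. The branching rule is the one for wreath products of groups \cite{Okada90}, since it involves only the algebra structure of $H$.

The same algebras can carry other coproducts. Take $H=\C[\Z/r\Z]$ and a primitive $r$th root of unity $\zeta$, and identify $H^{\otimes n}$ with the functions on $(\Z/r\Z)^n$ by Fourier transform. Conjugate the coproduct of $H\wr S_n$ by the bicharacter $J_n(x,y)=\prod_{i<j\le n}\zeta^{x_iy_j}$. Since $J_{n+1}/J_n$ commutes with $(H\wr S_n)^{\otimes2}$, the result is again an $r$-dual tower. It is not cocommutative when $r\ge3$ and $n\ge2$. See Lomp \cite{Lomp} for related Hopf algebras of dimension $r^nn!$ which generalize the Kac--Paljutkin algebra.
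\end{example}

Our main result is that no other diagrams, and no other underlying algebras, can occur.

\begin{theorem}\label{thm:main}
Let $\mf H$ be an $r$-dual tower of Hopf algebras, for any $r\ge1$, and let $d_1,\dots,d_k$ be the dimensions of the irreducible $H_1$-modules. Then
\[
P(\mf H)\cong(d_1Y)\times\cdots\times(d_kY),
\]
and there are algebra isomorphisms $H_n\cong H_1\wr S_n$ for all $n\ge0$, compatible with the inclusions. In particular, $Y^r$ is the only $r$-differential poset which is the Bratteli diagram of a tower of Hopf algebras.
\end{theorem}

\begin{remark}
The theorem covers every sequence $\cdots\to\mathcal C_1\to\mathcal C_0$ of complex fusion categories and tensor functors whose branching graph is an $r$-dual graded graph. Indeed, $\mathcal C_0$ has one simple object and so is the category of vector spaces. Tannaka reconstruction gives $\mathcal C_n=\Rep H_n$ and Hopf maps $H_n\to H_{n+1}$. These are injective because every vertex has a neighbor in the next rank.
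\end{remark}

By Example \ref{ex:wreath}, the isomorphisms in Theorem \ref{thm:main} cannot in general respect coproducts. The symmetric group, however, always appears undeformed.

\begin{theorem}\label{thm:hopf}
Every $r$-dual tower of Hopf algebras admits Hopf algebra surjections $H_n\to\C S_n$ compatible with the inclusions. When $r=1$ they are isomorphisms.
\end{theorem}

\begin{cor}\label{cor:groups}
If $\{e\}=G_0\subset G_1\subset\cdots$ is an $r$-dual tower of finite groups, then $G_n\cong G_1\wr S_n$ for all $n$, compatibly with the inclusions.
\end{cor}

Condition \eqref{eq:dual} concerns only characters, so one might expect Theorem \ref{thm:main} to follow from the ring structure on characters. It does not. A \emph{fusion ring} is a ring with a finite $\Z$-basis containing $1$, nonnegative structure constants, and an anti-involution $*$ permuting the basis, such that the coefficient of $1$ in $xy^*$ is $\delta_{xy}$ for basis elements $x,y$.

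\begin{prop}\label{prop:fib}
Let $P$ be the Young--Fibonacci lattice. Each $\Z P_n$ can be made a commutative fusion ring with basis $P_n$ in such a way that all the maps $D:\Z P_{n+1}\to\Z P_n$ are ring homomorphisms.
\end{prop}

\subsection{Relation to earlier work}

Gaetz \cite{Gaetz} proved that an $r$-dual tower of groups consists of wreath products when $r$ is one or prime, and conjectured this for all $r$. The conjecture appears as open Problem 46 in \cite{Worley}, and Theorem \ref{thm:main} and Corollary \ref{cor:groups} establish it. Gaetz's argument finds reflections generating $G_n$ and invokes the Shephard--Todd classification, so it has no counterpart for Hopf algebras. We do take from it the idea of following the constituents of $\Ind\one$ up the tower and first showing that the normal closure of one term is the whole of the next (Lemmas \ref{lem:closure} and \ref{lem:stable}).

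Bergeron, Lam and Li \cite{BLL} study towers equipped with embeddings $A_m\otimes A_n\to A_{m+n}$, which make the sum of the Grothendieck groups a graded Hopf algebra. In the semisimple case, Zelevinsky's theorem \cite{Zel} then leads to Young's lattice. Our hypothesis is of a different kind: each term is a Hopf algebra, and no such embeddings are assumed. Some hypothesis beyond \eqref{eq:dual} is needed, since Okada \cite{Okada94} constructed a natural tower of semisimple algebras whose diagram is the Young--Fibonacci lattice. Proposition \ref{prop:fib} gives that tower an analog of the Kronecker coefficients, and Theorem \ref{thm:main} shows that it has no compatible Hopf structures.

\section{Proof of Theorem \ref{thm:main}}

Fix an $r$-dual tower $\mf H$. We call an integer \emph{large} if it exceeds a bound depending only on $r$. For large $N$ we find a Hopf subalgebra of index $N$ between $H_{N-1}$ and $H_N$. Its coset space has a canonical braiding, which we show is symmetric. This produces the group $S_N$ and determines the operator $UD$ in rank $N$. Finally, that operator determines all lower ranks.

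We write $\Gr(H)$ for the Grothendieck ring of $H$ with rational coefficients, use the same letter for a module and its class, and omit summation signs in Sweedler notation. Put $A_n=\Ind_{H_{n-1}}^{H_n}\one$ and $A_0=0$. By the projection formula (see \eqref{eq:proj} below), $UD$ acts on $\Gr(H_n)$ as multiplication by $A_n$.

\begin{prop}\label{prop:basic}\leavevmode
\begin{itemize}
\item[(a)] $DA_{n+1}=A_n+r\one$. Hence $\dim A_n=rn$ and $\dim H_n=r^nn!$. For $n\ge2$ we have $\langle A_n,A_n\rangle=r+1$.
\item[(b)] $D:\Gr(H_{n+1})\to\Gr(H_n)$ is surjective.
\item[(c)] The regular $H_n$-module has class $\prod_{i=0}^{n-1}(A_n-ri\one)$. Hence the matrix coefficients of $A_n$ generate the algebra $H_n^*$, and any $x\in\Gr(H_n)$ with $xA_n=rn\,x$ is a multiple of the regular class.
\end{itemize}
\end{prop}

\begin{proof}
For (a), apply \eqref{eq:dual} to $\one$ and use $\langle A_n,A_n\rangle=\langle DA_n,\one\rangle$. Part (b) holds because $DU=UD+rI$ is positive definite. For (c), induction on $j$ gives $U^jD^j=\prod_{i<j}(UD-riI)$, and $U^nD^n\one$ is the regular class. So every irreducible module occurs in a tensor power of $A_n$. If $xA_n=rn\,x$, then the product of $x$ with the regular class equals both $r^nn!\,x$ and $\dim x$ times the regular class.
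\end{proof}

\subsection{Facts about Hopf algebras}\label{sec:facts}

A semisimple Hopf algebra $H$ has semisimple dual, and its antipode satisfies $\ant^2=\mathrm{id}$ \cite{LR}. Its Hopf subalgebras are semisimple. We use three further results.
\begin{itemize}
\item[(H1)] If $E$ is a Hopf subalgebra of $H^*$, then a right coideal of $H^*$ stable under left multiplication by $E$ is a free $E$-module \cite{NZ}.
\item[(H2)] If $B$ is a semisimple $H$-module algebra, then the smash product $B\#H$ is semisimple \cite{CF}. Hence so are the algebra of invariants $B^H$ and the category of (left or right) $B$-modules in $\Rep H$.
\item[(H3)] In the Drinfeld center $\cZ(\Rep H)$, which is a braided fusion category, the square of the braiding has finite order \cite{EG}.
\end{itemize}

Let $K\subset H$ be a Hopf subalgebra, with augmentation ideal $K^+$. We realize $\Ind V$ as $\Hom_K(H,V)$, with $(hF)(y)=F(yh)$. Then $A=\Ind\one=(K^+H)^\perp$ is a subalgebra and a right coideal of $H^*$, and it is an $H$-module algebra. It is the algebra of invariants for an action of $K^{\mathrm{op}}$ on $H^*$, so it is semisimple. The regular trace $\tr$ of $H^*$ is $H$-invariant, and the form $\tr(ab)$ is nondegenerate on $A$.

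Convolution makes $\Ind V$ an $A$-bimodule in $\Rep H$:
\[
(aF)(h)=a(h_{(1)})F(h_{(2)}),\qquad (Fa)(h)=F(h_{(1)})a(h_{(2)}).
\]
For an $H$-module $W$ and $w\in W$, put $\varphi_w(h)=hw$. There are $H$-module isomorphisms
\begin{equation}\label{eq:proj}
A\otimes W\xrightarrow{\ a\otimes w\,\mapsto\, a\varphi_w\ }\Ind\Res W\xleftarrow{\ w\otimes a\,\mapsto\,\varphi_wa\ }W\otimes A .
\end{equation}
The resulting maps $c:A\otimes W\to W\otimes A$ make $A$ a commutative algebra in $\cZ(\Rep H)$, and $\Ind$ is a tensor equivalence from $\Rep K$ to the category of $A$-modules in $\Rep H$ \cite[Section 6]{BrN}. Explicitly, $A$ is stable under the adjoint action $a\triangleleft\psi=\ant(\psi_{(1)})a\psi_{(2)}$ of $H^*$. If $w\mapsto w_{(0)}\otimes w_{(1)}$ denotes the coaction of $H^*$ on $W$, then
\begin{equation}\label{eq:braiding}
c(a\otimes w)=w_{(0)}\otimes(a\triangleleft w_{(1)}).
\end{equation}

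\subsection{Stability of the permutation module}

In this subsection and the next, $H=H_{n+1}$, $K=H_n$ and $A=A_{n+1}$.

\begin{lemma}\label{lem:closure}
If $n\ge12$, then $H$ acts trivially on every $H$-module on which $K$ acts trivially.
\end{lemma}

\begin{proof}
The matrix coefficients of such modules span a Hopf subalgebra $E$ of $H^*$ contained in $A^K$. We must show that $q=\dim E$ is $1$.

For a $K$-module $V$, left convolution by $E$ on $\Ind V$ commutes with $K$. So $\Ind V$ has a class $\Theta(V)$ in the ring $\Gr(E)^{\mathrm{op}}\otimes\Gr(K)$. Put $\theta=\Theta(\one)$. By the first map in \eqref{eq:proj}, the identity $\Theta(V)=\theta\,(1\otimes V)$ holds when $V$ is restricted from $H$. By Proposition \ref{prop:basic}(b) it holds for all $V$.

View $F\in\Ind\Res A$ as the function $f(y,h)=F(h)(y)$, and define a new action of $E$ by
\[
(e\cdot f)(y,h)=e(y_{(1)}h_{(1)})f(y_{(2)},h_{(2)}).
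\]
Write $A=\bigoplus_i X_i\boxtimes V_i$ as an $E\otimes K$-module. The new action is the diagonal action on $\bigoplus_i X_i\otimes\Ind V_i$, so its class is $\sum_{i,j}(X_i\otimes X_j)\boxtimes(V_j\otimes V_i)=\theta^2$. The second map in \eqref{eq:proj} sends $b\otimes a\in A\otimes A$ to the function $b(yh_{(1)})a(h_{(2)})$. It therefore identifies the new action with left multiplication on $b$. Hence
\begin{equation}\label{eq:idem}
\theta^2=\theta\,(1\otimes\Res A).
\end{equation}

Now restrict from $K$ to $H_j$, where $j\in\{1,2\}$. Then $\theta$ becomes a class $\theta_j$, and $A$ becomes $\chi_j=A_j+r(n+1-j)\one$. On $\Gr(E)^{\mathrm{op}}\otimes\Gr(H_j)$ use the $\ell^1$ norm in which each irreducible is weighted by its dimension. This norm is submultiplicative. Let $\omega\in\Gr(E)$ be the regular class divided by $q$; it is a central idempotent of norm $1$. Put
\[
\eta=(1-\omega\otimes1)\theta_j=\theta_j-\omega\otimes\chi_j .
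\]
Let $T$ be the sum of the nontrivial $H_j$-isotypic components of $A$, so $\dim T\le rj$. Let $T^\flat$ be the same $E$-module with trivial action of $H_j$. By (H1), $A$ is free over $E$, so $\theta_j=(\dim A)\,\omega\otimes1+T-T^\flat$. Thus $\|\eta\|\le4rj$. By \eqref{eq:idem},
\[
r(n+1-2j)\|\eta\|\le\|\eta\,(1\otimes\chi_j)\|=\|\eta^2\|\le4rj\|\eta\|.
\]
As $n+1>6j$, this forces $\eta=0$. The coefficient of the trivial module in $\theta_j=\omega\otimes\chi_j$ is an integer, so $q$ divides $1+r(n+1-j)$. The two values $1+rn$ and $1+r(n-1)$ are coprime, and hence $q=1$.
\end{proof}

\begin{lemma}\label{lem:stable}
There are positive integers $b_i$ with $\sum b_i^2=r$ and $\gcd(b_i)=1$ such that, for all $n\ge12$,
\[
A_n=\one+\sum_ib_iW_{i,n},\qquad DW_{i,n+1}=W_{i,n}+b_i\one,
\]
where the $W_{i,n}$ are distinct nontrivial irreducible $H_n$-modules. In particular $\dim W_{i,n}\ge n-11$.
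\end{lemma}

\begin{proof}
Decompose $A_n=\one+\sum b_iW_i$ and $A_{n+1}=\one+\sum b'_lW'_l$ into irreducibles. By Proposition \ref{prop:basic}(a) and Frobenius reciprocity, $DW'_l=b'_l\one+\sum_iM_{li}W_i$ with $\sum_lb'_lM_{li}=b_i$. By Lemma \ref{lem:closure}, no row of $M$ is zero. Therefore
\[
r=\sum_i\Big(\sum_lb'_lM_{li}\Big)^2\ge\sum_l(b'_l)^2\sum_iM_{li}^2\ge\sum_l(b'_l)^2=r.
\]
Equality forces $M$ to be a permutation matrix. A common divisor of the $b_i$ divides both $r$ and $\dim A_n-1=rn-1$.
\end{proof}

\subsection{The normalizer}

For groups, the next lemma is a form of the uncertainty principle for transitive permutation modules of Goldstein, Guralnick and Isaacs \cite{GGI}. We prove it by the Harder--Narasimhan device of taking a maximal destabilizing subobject.

\begin{lemma}\label{lem:uncertainty}
If $V\subset A$ is an $H$-submodule and $J\subset A$ is a left ideal, then $\dim(V\cap J)\le\dim V\dim J/\dim A$.
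\end{lemma}

\begin{proof}
Put $\mu=\dim V/\dim A$. For a left $A$-submodule $T$ of $A^m$, set $g(T)=\dim(T\cap V^m)-\mu\dim T$. Then
\[
g(T+T')+g(T\cap T')\ge g(T)+g(T').
\]
Let $g_0$ be the maximum of $g$ on left ideals of $A$, and let $J_0$ have the largest dimension among those attaining it. Filtering $A^m$ by coordinates gives a filtration of $T$ whose quotients are left ideals $J_1,\dots,J_m$, and $g(T)\le\sum g(J_i)\le mg_0$. It follows that the submodules with $g(T)=mg_0$ are closed under sums and have dimension at most $m\dim J_0$. So they all lie in $J_0^m$.

Take $m=\dim H$ and identify $A^m$ with $A\otimes H^*$. The linear bijection $\gamma(a\otimes\psi)=a_{(1)}\otimes a_{(2)}\psi$ preserves $V\otimes H^*$ and satisfies $\gamma((b\otimes1)\xi)=\Delta(b)\gamma(\xi)$ for $b\in A$. Hence $\gamma^{-1}(J_0\otimes H^*)$ is a submodule on which $g$ takes the value $mg_0$. It must equal $J_0\otimes H^*$, so $J_0$ is a right coideal.

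Write $J_0=Ae$ with $e$ idempotent. Then $H^*e=H^*J_0$ is a left ideal and a right coideal of $H^*$, so it is $0$ or $H^*$. Thus $J_0$ is $0$ or $A$, and $g_0=0$.
\end{proof}

Let $A'=K^+\cdot A$ be the sum of the nontrivial $K$-isotypic components of $A$. Then $A=A^K\oplus A'$ and $\dim A^K=r+1$. For groups, the following lemma says that $G_n$ has $r$ fixed points and one further orbit on $G_{n+1}/G_n$.

\begin{lemma}\label{lem:orbit}
For $n>2r^2+11$ there is a central idempotent $z$ of $A$ such that $Az\subset A^K$, $\dim Az=r$, and $A(1-z)=\C(1-z)\oplus A'$.
\end{lemma}

\begin{proof}
Let $f\in A^K$ be an idempotent, so that $Af$ is a $K$-submodule. Put $t=\dim Af/\dim A$, and let $e_i$ be the multiplicity of $W_{i,n}$ in $Af$. The $W_{i,n+1}$-isotypic component of $A$ contains every copy of $W_{i,n}$ in $A$. Lemma \ref{lem:uncertainty} therefore gives
\[
e_i\dim W_{i,n}\le t\,b_i(\dim W_{i,n}+b_i).
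\]
Together with the same inequality for $1-f$, this yields $|e_i/b_i-t|\le r/(n-11)<1/(2r)$. Two unequal fractions $e_i/b_i$ and $e_j/b_j$ differ by at least $1/(b_ib_j)\ge1/r$. So all of these fractions are equal, and since $\gcd(b_i)=1$ their value is $0$ or $1$.

Thus every idempotent of the semisimple algebra $A^K$ acts on $A'$, by right multiplication, as $0$ or $1$. Hence $A^K$ acts on $A'$ by scalars. The kernel of this action is $A^Kz$ for a central idempotent $z$ of $A^K$. Then $Az=A^Kz$ has dimension $r$, and $A(1-z)=\C(1-z)\oplus A'$. Finally $(1-z)Az=0$. Since $A$ is semisimple, also $zA(1-z)=0$, so $z$ is central in $A$.
\end{proof}

To obtain a Hopf subalgebra from $z$ we need more.

\begin{lemma}\label{lem:central}
For large $n$, the idempotent $z$ is central in $H^*$, and $\dim zH^*=r\dim K$.
\end{lemma}

\begin{proof}
For a $K$-module $V$, both $z(\Ind V)$ and $(\Ind V)z$ are $K$-modules. By \eqref{eq:proj} they have class $rV$ when $V$ is restricted from $H$, and by Proposition \ref{prop:basic}(b) this holds for all $V$. Taking $V=K^*$ gives $\dim zH^*=r\dim K$.

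Put $B=A(1-z)$, which has class $A_n$ in $\Gr(K)$, and let
\[
x=\sum_{j=0}^n\frac{(-1)^j}{r^jj!}\,U^jD^j\one\in\Gr(K).
\]
Since $DU^j=U^jD+rjU^{j-1}$, we have $Dx=0$, and so $xB=UDx=0$. Extend $W\mapsto W\otimes B$ to a linear map $\beta$ from $\Gr(K)$ to the rational Grothendieck group of the semisimple category of right $B$-modules in $\Rep K$. By adjunction, $\langle\beta(x),\beta(x)\rangle=\langle x,xB\rangle=0$. Hence $\beta(x)=0$, and
\begin{equation}\label{eq:orth}
\langle x,T\rangle=0\quad\text{for every right $B$-module $T$ in $\Rep K$.}
\end{equation}
On the other hand, $\langle\one,D^jW_{i,n}\rangle$ equals $jb_i$ for $j\le n-12$ and is at most $rn$ for all $j$. So as $n\to\infty$,
\[
\langle x,\one\rangle\to e^{-1/r},\qquad\langle x,W_{i,n}\rangle\to-\frac{b_i}{r}\,e^{-1/r}.
\]
Thus for large $n$ we have $\langle x,V\rangle\ne0$ for every irreducible constituent $V$ of $A_n$.

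For such a $V$, the right $B$-module $T=z(\Ind V)(1-z)$ lies in $z(\Ind V)$, so as a $K$-module it is a multiple of $V$. By \eqref{eq:orth}, $T=0$. Hence $z(\Ind V)\subset(\Ind V)z$, and equality holds by dimension. Commuting idempotent operators with the same image are equal, so $zF=Fz$ for all $F\in\Ind V$.

The same then holds for $V=\Res A=A_n+r\one$. Taking $F=\varphi_w$ for $w\in A$ shows that $z$ commutes with the matrix coefficients of $A$, and these generate $H^*$.
\end{proof}

\begin{prop}\label{prop:normalizer}
For large $n$ there is a Hopf subalgebra $L$ with $K\subset L\subset H$ and $\dim L=r\dim K$ such that $K$ acts trivially on $\Ind_K^L\one$.
\end{prop}

\begin{proof}
Let $L=((1-z)H^*)^\perp$. By Lemma \ref{lem:central} it is a subcoalgebra of dimension $r\dim K$. The trace form is nondegenerate on $A'$, so the $K$-submodule $A'A'$ of $A(1-z)$ contains a nonzero invariant. Hence it contains $1-z$, and $A'$ generates the ideal $(1-z)H^*$.

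Consequently a subcoalgebra $C$ of $H$ lies in $L$ if and only if $A'$ vanishes on $C$, that is, if and only if $CK^+\subset K^+H$. The subcoalgebra $K$ has this property, and so does a product of two subcoalgebras which have it. So $L$ is a sub-bialgebra containing $K$, and being finite-dimensional it is a Hopf subalgebra. As $L$ is a direct summand of the left $K$-module $H$, we have $LK^+\subset L\cap K^+H=K^+L$. This says that $K$ acts trivially on $\Ind_K^L\one$.
\end{proof}

\subsection{The symmetric group}

Now let $N$ be large, put $H=H_N$, $K=H_{N-1}$ and $A=A_N$, and take $L$ as in Proposition \ref{prop:normalizer}. Call an irreducible $L$-module $\rho$ a \emph{color} if $K$ acts trivially on it, and put $d_\rho=\dim\rho$. Frobenius reciprocity and the projection formula give
\begin{equation}\label{eq:R}
R:=\Ind_K^L\one=\sum_\rho d_\rho\,\rho,\qquad\sum_\rho d_\rho^2=r,\qquad\rho\otimes R=d_\rho R .
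\end{equation}
Let $\Omega=\Omega_N=\Ind_L^H\one$, a subalgebra of $A$ of dimension $N$. We have $A=\Omega+\sum_{\rho\ne\one}d_\rho\Ind_L^H\rho$ and $\langle A,A\rangle=r+1$. It follows that $\Omega_N=\one+X_N$ with $X_N$ irreducible, and that $\Ind_L^H\rho$ is irreducible for $\rho\ne\one$. Thus $X_N$ occurs once in $A_N$ and is its only nontrivial constituent of dimension less than $N$. By Lemma \ref{lem:stable},
\begin{equation}\label{eq:resOmega}
D\Omega_N=\Omega_{N-1}+\one .
\end{equation}
Put $m_j(\Omega)=\langle\Omega^{\otimes j},\one\rangle$, so $m_0=m_1=1$ and $m_2=2$. As $\Omega_N$ is self-dual,
\begin{equation}\label{eq:moments}
m_{j+1}(\Omega_N)\le\langle\Omega_N^{\otimes j},A_N\rangle=\sum_{i=0}^j\binom ji m_i(\Omega_{N-1}).
\end{equation}
So $m_3(\Omega)\le5$ and $m_4(\Omega)\le15$ for large $N$.

The next lemma holds for any pair $L\subset H$ of semisimple Hopf algebras. It is close in spirit to the results of Morrison, Peters and Snyder \cite{MPS} on braided trivalent categories with small spaces of invariants.

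\begin{lemma}\label{lem:symmetric}
Suppose that $\Omega=\Ind_L^H\one=\one\oplus X$ with $X$ irreducible of dimension $d\ge2$, and that $m_3(\Omega)\le5$ and $m_4(\Omega)\le15$. Then the braiding $c$ on $\Omega\otimes\Omega$ has trace $\dim\Omega$ and satisfies $c^2=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:braiding}, the trace of $c$ is the trace on $\Omega$ of the map $b\mapsto b_{(1)}\triangleleft b_{(2)}=\ant(b_{(2)})b_{(1)}b_{(3)}$. This map is the identity, because $\ant^2=\mathrm{id}$. The center is semisimple, so $\Omega=\one\oplus X$ is a decomposition in the center. Hence $c$ preserves $X\otimes X$ and has trace $d$ there, and it is the flip on $\one\otimes\Omega+\Omega\otimes\one$.

The product $X\otimes X\to\Omega$ has a nonzero component in $\one$, by nondegeneracy of the trace form. It also has a nonzero component in $X$. Otherwise we could choose $x,y\in X$ with $xy=1$, and every $w\in X$ would satisfy $w=x(yw)\in\C x$. So the product is surjective, and $1\le\langle X\otimes X,X\rangle=m_3-4$. Therefore $m_3=5$ and $\langle X\otimes X,X\otimes X\rangle=m_4-11\le4$.

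Thus $X\otimes X$ is multiplicity-free, with at most two constituents besides $\one$ and $X$. Their dimensions $y_1\ge y_2\ge0$ have the odd sum $d^2-d-1$, so $y_1\ge y_2+1$. Since $\Omega$ is commutative in the center, $c$ acts as $1$ on the constituents $\one$ and $X$. By (H3) it acts on the others by roots of unity $\lambda_1,\lambda_2$, where we set $\lambda_2=1$ if $y_2=0$. Taking traces gives
\[
\lambda_1y_1=-1-\lambda_2y_2 .
\]
The triangle inequality forces $y_1=y_2+1$, $\lambda_2=1$ and $\lambda_1=-1$.
\end{proof}

So $\Omega$ generates a symmetric fusion subcategory $\cE$ of $\cZ(\Rep H)$. By Deligne's theorem \cite{Deligne}, $\cE$ is the category of representations of a finite group $G$, with parity given by a central element $u$ satisfying $u^2=e$. The trace of $c$ on $\Omega\otimes\Omega$ is then the trace of $u$ on $\Omega$. Lemma \ref{lem:symmetric} gives $u=e$, so $\cE\cong\Rep G$ with its usual symmetry.

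The algebra $\Omega$ is commutative in $\cE$, and its only ideals in $\cE$ are $0$ and $\Omega$. It is therefore the algebra of functions on a transitive $G$-set, which we identify with $\{1,\dots,N\}$. As $\Omega$ generates $\cE$, the action is faithful, so $G\subset S_N$. Write $G(i)$ for the stabilizer of $i$.

\begin{lemma}\label{lem:transparent}
The object $A\in\cZ(\Rep H)$ centralizes $\cE$, that is, its double braiding with every object of $\cE$ is the identity.
\end{lemma}

\begin{proof}
The group $G$ has at most $m_4\le15$ orbits on $4$-tuples, and there are $15$ patterns of equalities among four entries. So $G$ is $4$-transitive. Let $e\ne g\in G$. If there are distinct points $a,b,a',b'$ with $ga=b$ and $ga'=b'$, then $g$ has at least $(N-2)(N-3)$ conjugates. Otherwise $g$ is a transposition or a $3$-cycle, and it has at least $\binom N2$ conjugates. In both cases it has more than $rN$.

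We use the following result \cite[Section 4.4, in particular Proposition 4.56]{DGNO}. The de-equivariantization of a braided fusion category by a Tannakian subcategory $\Rep G$ is a $G$-graded fusion category. The group $G$ acts on it and permutes the components by conjugation. An object of the original category centralizes $\Rep G$ exactly when its image lies in the identity component.

The image of $A$ is $G$-invariant and has Frobenius--Perron dimension $rN$. Its support is thus a union of conjugacy classes with at most $rN$ elements in all, and so it is $\{e\}$.
\end{proof}

We next de-equivariantize $\Rep H$ itself \cite[Section 4.2]{DGNO}. For a subgroup $\Gamma\subset G$, let $\Sigma_\Gamma\in\cE$ be the algebra of functions on $G/\Gamma$. The $\Sigma_{\{e\}}$-modules in $\Rep H$ form a semisimple rigid monoidal category $\cK$ with an action of $G$. We do not yet know that its unit is simple. The category $\cK^\Gamma$ of $\Gamma$-equivariant objects is the monoidal category of $\Sigma_\Gamma$-modules in $\Rep H$. These categories are related by restriction and induction functors, which satisfy the Mackey and projection formulas. Since $\Sigma_{G(N)}=\Omega$, we have
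\[
\cK^G=\Rep H,\qquad\cK^{G(N)}=\Rep L,
\]
with the usual restriction and induction between these two.

For a color $\rho$, let $\rho_i\in\cK^{G(i)}$ be the translate of $\rho\in\cK^{G(N)}$ by an element of $G$ taking $N$ to $i$. Define $R_i$ in the same way. These are well defined up to isomorphism, and $g\rho_i\cong\rho_{g(i)}$ as equivariant objects. The restriction of $A=\Ind_L^HR$ to $\cK$ is $\bigoplus_iR_i$. Moreover,
\begin{equation}\label{eq:Rcentral}
R_i\otimes V\cong V\otimes R_i\quad\text{in $\cK^\Gamma$, for all $\Gamma\subset G(i)$ and $V\in\cK^\Gamma$.}
\end{equation}
It suffices to see this for $i=N$. By \eqref{eq:braiding}, $\Omega\subset A$ is an inclusion of algebras in the center. The restriction of $R$ to $\cK^\Gamma$ is $A\otimes_\Omega\Sigma_\Gamma$. This is a $\Sigma_\Gamma$-module in $\cZ(\Rep H)$, and it centralizes $\Sigma_\Gamma$ by Lemma \ref{lem:transparent}. Its half-braiding with $V$ therefore descends to a $\Sigma_\Gamma$-linear isomorphism between the tensor products over $\Sigma_\Gamma$, which is \eqref{eq:Rcentral}.

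A \emph{coloring} is a map $v$ from $\{1,\dots,N\}$ to the set of colors. Put
\[
V_v=v(1)_1\otimes\cdots\otimes v(N)_N\in\cK .
\]

\begin{prop}\label{prop:base}
We have $G=S_N$, and $\cK$ is a fusion category. The $V_v$ are pairwise non-isomorphic and are all of its simple objects.
\end{prop}

\begin{proof}
Let $M=R_1\otimes\cdots\otimes R_N\in\cK$ and $\Pi=\Ind_{\{e\}}^GM\in\Rep H$. By \eqref{eq:R} and \eqref{eq:Rcentral}, $M\otimes R_i\cong M^{\oplus r}$ for each $i$. Hence $\Pi\otimes A\cong\Pi^{\oplus rN}$, and by Proposition \ref{prop:basic}(c) the class of $\Pi$ is a multiple of the regular class.

For $V\in\cK$ we have $\Ind_{\{e\}}^G(V\otimes R_N)\cong\Ind_L^H\big((\Ind_{\{e\}}^{G(N)}V)\otimes R\big)$. So tensoring $V$ with $R_N$ multiplies $\dim\Ind_{\{e\}}^GV$ by $r$, and by symmetry the same holds for each $R_i$. Thus $\dim\Pi=r^N|G|$. Since $\one$ is a summand of $M$,
\[
1\ge\frac{|G|}{N!}=\langle\Pi,\one\rangle=\dim\Hom_\cK(M,\one)\ge\dim\End_\cK(\one)\ge1 .
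\]
So $G=S_N$, the unit of $\cK$ is simple, and it occurs once in $M$.

As $M$ is self-dual and $M\otimes M\cong M^{\oplus r^N}$, we get $\langle M,M\rangle=r^N$. But $M=\sum_vd_vV_v$, where $d_v=\prod_id_{v(i)}$ and $\sum_vd_v^2=r^N$. So the $V_v$ are simple and distinct. Every simple object of $\cK$ occurs in the restriction of the regular module $\Pi$, and this restriction is $\bigoplus_ggM\cong M^{\oplus N!}$.
\end{proof}

\subsection{The branching rule in large rank}

To describe $\cK^{S_N}$ we must make each $V_v$ equivariant for its stabilizer. The choices must be coherent as $v$ varies, since a wrong sign would transpose a partition in the branching rule.

\begin{lemma}\label{lem:commute}
Let $\rho,\sigma$ be colors and let $i\ne j$. Then $\rho_i\otimes\sigma_j\cong\sigma_j\otimes\rho_i$ as $G(i)\cap G(j)$-equivariant objects.
\end{lemma}

\begin{proof}
We may assume $i<j$. In $\cK$, the object $\sigma_j\otimes\rho_i$ is a summand of both $\rho_i\otimes R_j$ and $R_i\otimes\sigma_j$, by \eqref{eq:Rcentral}. By Proposition \ref{prop:base}, the only common simple constituent of these is $\rho_i\otimes\sigma_j$. Comparing dimensions, $\sigma_j\otimes\rho_i\cong\rho_i\otimes\sigma_j$ in $\cK$.

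Now \eqref{eq:Rcentral} gives an equivariant isomorphism
\[
\bigoplus_\tau(\rho_i\otimes\tau_j)^{\oplus d_\tau}\cong\bigoplus_\tau(\tau_j\otimes\rho_i)^{\oplus d_\tau}.
\]
The summands for different colors $\tau$ are non-isomorphic simple objects of $\cK$, so the summands for $\tau=\sigma$ must correspond.
\end{proof}

In particular $gV_v\cong V_{gv}$, where $gv=v\circ g^{-1}$. So the stabilizer of $V_v$ is the Young subgroup $\Gamma_v$ fixing $v$. Let $v'$ be obtained from $v$ by changing the color of $N$ to $\one$.

\begin{lemma}\label{lem:coherent}
Each $V_v$ has a $\Gamma_v$-equivariant structure such that
\begin{itemize}
\item[(a)] $gV_v\cong V_{gv}$ equivariantly for $\Gamma_{gv}$, for all $g\in S_N$;
\item[(b)] $V_v\cong V_{v'}\otimes v(N)_N$ equivariantly for $\Gamma_v\cap S_{N-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The isomorphisms $gV_v\to V_v$ with $g\in\Gamma_v$, which we call \emph{lifts}, form a central extension of $\Gamma_v$ by $\C^\times$. An equivariant structure is a splitting of this extension. Since $V_v$ is simple, lifts can be transported along an isomorphism of objects, and the result does not depend on the isomorphism.

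For each color $\rho$, Lemma \ref{lem:commute} gives a $G(1)\cap G(2)$-equivariant isomorphism from $(1\,2)(\rho_1\otimes\rho_2)\cong\rho_2\otimes\rho_1$ to $\rho_1\otimes\rho_2$. Rescale it so that, as a lift, it has square $1$. This makes $\rho_1\otimes\rho_2$ equivariant for the stabilizer of the set $\{1,2\}$. Translating, we obtain for each pair $\{a,b\}$ an object $\rho_{\{a,b\}}$ which is equivariant for the stabilizer of that pair, with $g\rho_{\{a,b\}}\cong\rho_{\{ga,gb\}}$.

For a transposition $t=(a\,b)\in\Gamma_v$, define a lift $\hat t$ by means of
\[
V_v\cong v(a)_{\{a,b\}}\otimes\bigotimes_{i\ne a,b}v(i)_i,
\]
in which every factor is $\langle t\rangle$-equivariant. Then $\hat t^{\,2}=1$. By Lemma \ref{lem:commute}, $\hat t$ does not depend on the order of the factors $v(i)_i$. Hence every $g\in S_N$ carries the lift of $t$ on $V_v$ to the lift of $gtg^{-1}$ on $V_{gv}$.

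In particular $\hat s\hat t\hat s=\widehat{sts}$ for all transpositions $s,t\in\Gamma_v$. These relations imply the Coxeter relations of $\Gamma_v$, and they show that $t\mapsto\hat t$ extends to a splitting. Properties (a) and (b) need only be checked on transpositions, where they hold by construction.
\end{proof}

Let $\widetilde P=\prod_\rho d_\rho Y$, with operators $\widetilde U$ and $\widetilde D$. Its vertices are tuples $\lambda=(\lambda^\rho)$ of partitions indexed by the colors. Write $\mu\lessdot_\rho\lambda$ if $\lambda$ is obtained by adding a box to $\mu^\rho$.

\begin{prop}\label{prop:top}
There is a bijection $\lambda\mapsto W_\lambda$ from $\widetilde P_N$ to $P(\mf H)_N$ which carries $\widetilde U\widetilde D$ to $UD$.
\end{prop}

\begin{proof}
For $\lambda\in\widetilde P_N$, choose $v$ taking each color $\rho$ exactly $|\lambda^\rho|$ times. Let $S^\lambda$ be the corresponding outer product of Specht modules for $\Gamma_v$, and put
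\[
W_\lambda=\Ind_{\Gamma_v}^{S_N}(S^\lambda\otimes V_v).
\]
By Lemma \ref{lem:coherent}(a) this does not depend on $v$. By Clifford theory for equivariantizations \cite[Section 2]{BuN}, the $W_\lambda$ are the distinct simple objects of $\cK^{S_N}=\Rep H$. For $\mu\in\widetilde P_{N-1}$, define in the same way
\[
W'_\mu=\Ind_{\Gamma_v\cap S_{N-1}}^{S_{N-1}}(S^\mu\otimes V_v)\in\Rep L,
\]
where now $v(N)=\one$ and $v$ takes each color $\rho$ exactly $|\mu^\rho|$ times on $\{1,\dots,N-1\}$. The Mackey and projection formulas, Lemma \ref{lem:coherent}, and the branching rule for symmetric groups give
\[
\Res^H_LW_\lambda=\sum_\rho\sum_{\mu\lessdot_\rho\lambda}W'_\mu\otimes\rho,\qquad
\Ind_L^H(W'_\mu\otimes\sigma)=\sum_{\nu:\,\mu\lessdot_\sigma\nu}W_\nu .
\]
Using \eqref{eq:R}, we conclude that
\[
UDW_\lambda=\Ind_L^H\big((\Res^H_LW_\lambda)\otimes R\big)=\sum_{\rho,\sigma}\ \sum_{\mu\lessdot_\rho\lambda}\ \sum_{\nu:\,\mu\lessdot_\sigma\nu}d_\rho d_\sigma W_\nu .\qedhere
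\]
\end{proof}

\subsection{Descent}

\begin{lemma}\label{lem:descent}
Let $P$ be an $r$-dual graded graph. Any bijection $\iota:\widetilde P_n\to P_n$ carrying $\widetilde U\widetilde D$ to $UD$ extends to an isomorphism $\widetilde P_{[0,n]}\cong P_{[0,n]}$.
\end{lemma}

\begin{proof}
We use induction on $n$, and assume $n\ge1$. First, $\widetilde D:\Z\widetilde P_n\to\Z\widetilde P_{n-1}$ is surjective. Indeed, given $\mu$, form $\lambda$ by adding a box to the first row of $\mu^{\one}$. As $d_\one=1$, the element $\widetilde D\lambda$ is $\mu$ plus vertices in which that row is longer than in $\mu$. Downward induction on the length of the row puts $\mu$ in the image.

By hypothesis, $\langle D\iota x,D\iota y\rangle=\langle\widetilde Dx,\widetilde Dy\rangle$. So $\iota'(\widetilde Dx)=D\iota x$ defines an isometry $\iota':\Z\widetilde P_{n-1}\to\Z P_{n-1}$. Its image spans $\Q P_{n-1}$, since $D$ is surjective over $\Q$. Thus $\iota'$ is a bijection of vertices up to signs. The signs are positive, because each vertex of $\widetilde P_{n-1}$ occurs in some $\widetilde D\lambda$, and $D\iota\lambda$ has nonnegative coefficients.

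Hence $\iota$ and $\iota'$ identify the edges between ranks $n-1$ and $n$. In particular $\iota'$ carries $\widetilde U\widetilde D=\widetilde D\widetilde U-rI$ to $UD=DU-rI$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:top} and Lemma \ref{lem:descent}, $P(\mf H)_{[0,N]}\cong\widetilde P_{[0,N]}$ for every large $N$. Rank $1$ shows that the numbers $d_\rho$ are $d_1,\dots,d_k$, so $\widetilde P$ does not depend on $N$. There are finitely many isomorphisms for each $N$, so K\H{o}nig's lemma gives $P(\mf H)\cong\widetilde P$. A tower of semisimple algebras beginning with $\C$ is determined up to isomorphism by its Bratteli diagram. Example \ref{ex:wreath} therefore gives the compatible isomorphisms $H_n\cong H_1\wr S_n$. If $P(\mf H)$ has no multiple edges, then every $d_i$ is $1$ and $k=r$.
\end{proof}

\section{Proofs of the remaining results}

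\subsection{The coproduct}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Suppose first that $r=1$. Then $H_1=\C$ and $H_2=\C S_2$, by dimension. Assume that $H_0\subset\cdots\subset H_n$ is the tower of symmetric group algebras, with $n\ge2$, and put $H=H_{n+1}$ and $A=A_{n+1}$.

Let $z\in H^*$ be the central idempotent which agrees with the counit on $\C S_n$ and vanishes on all other simple subcoalgebras. It is an $S_n$-invariant element of $A$, and $A=\C z\times B$. By Proposition \ref{prop:basic}(a), $B$ is the natural permutation module $\one\oplus X$ of $S_n$. Since $\bigwedge^2X$ contains neither $\one$ nor $X$, the commutator on $B$ vanishes. So $B$ is the algebra of functions on an $S_n$-set with the natural permutation character. A point stabilizer of this set has index $n$ and two orbits on $\{1,\dots,n\}$, so the set is the natural one.

As in \eqref{eq:moments}, $m_3(A)\le5$ and $m_4(A)\le15$, so Lemma \ref{lem:symmetric} gives $c^2=1$ on $A\otimes A$. Since $z$ is central, $c(z\otimes a)=a\otimes z$, and hence $c(a\otimes z)=z\otimes a$. Evaluating the first factor at $1\in H$ gives $a\triangleleft z=a$. So the adjoint action on $A$ factors through the Hopf quotient $(\C S_n)^*$ of $H^*$. In other words it is a grading of the algebra $A$ by $S_n$, and $B$ is a graded ideal. For $a\in B_g$ and $b\in B$, commutativity of $A$ in the center reads $ab=(gb)a$.

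The subalgebra $B_e$ is the intersection of $B$ with the center of $H^*$, so it is $S_n$-stable. By primitivity it is $B$ or $\C(1-z)$. Suppose that $0\ne a\in B_g$ with $g\ne e$. Then $B_e=\C(1-z)$ contains a nonzero power of $a$, so $a$ is invertible in $B$. But then $g$ acts trivially on $B$, a contradiction.

Thus the adjoint action on $A$ is trivial. By \eqref{eq:braiding}, the flip $A\otimes W\to W\otimes A$ is $H$-linear for every $W$, so the matrix coefficients of $A$ are central in $H^*$. They generate $H^*$, so $H$ is a group algebra. The group has order $(n+1)!$ and acts faithfully on the $n+1$ cosets of $S_n$. It is therefore $S_{n+1}$, with $S_n$ embedded in the standard way.

Now let $r$ be arbitrary. For large $N\ge n$, the restriction of $\Omega_N$ generates a fusion subcategory of $\Rep H_n$, which is independent of $N$ by \eqref{eq:resOmega}. Let $\overline H_n$ be the corresponding Hopf quotient of $H_n$. These quotients form a tower. For large $N$, the irreducible $\overline H_N$-modules are those of $\Rep S_N\subset\cK^{S_N}$, namely the $W_\lambda$ with $\lambda^\rho=\emptyset$ for $\rho\ne\one$. By Lemma \ref{lem:descent}, the diagram of the tower $(\overline H_n)$ agrees with $Y$ up to rank $N$. So this tower is $1$-dual, and the first part gives $\overline H_n\cong\C S_n$.
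\end{proof}

\subsection{Towers of groups}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $N$ be large. Proposition \ref{prop:normalizer} gives a subgroup of $G_N$ in which $G_{N-1}$ is normal, with quotient $Q$ of order $r$. Then $Q$ acts freely on $G_N/G_{N-1}$ with $N$ orbits, which we call blocks. The action of $G_N$ commutes with $Q$, and it is faithful by Proposition \ref{prop:basic}(c). So $G_N$ embeds in the centralizer $Q\wr S_N$ of $Q$, and by order $G_N=Q\wr S_N$.

We show by downward induction that, for a suitable numbering of the blocks, $G_n$ is the pointwise stabilizer $Q\wr S_n$ of the last $N-n$ blocks. Suppose this holds for $n+1$. By Proposition \ref{prop:basic}(a), $A_{n+1}$ is the permutation module on the points of the first $n+1$ blocks. Its nontrivial constituents are the reflection representation $X$ of $S_{n+1}$, once, and for each nontrivial irreducible $Q$-module $\rho$ a module $W_\rho$, with multiplicity $\dim\rho$. Here $W_\rho$ is the sum of one copy of $\rho$ for each block.

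Let $n\ge2$. In the graph of Theorem \ref{thm:main}, the trivial modules are single rows or single columns in a factor with $d_i=1$. It follows that each nontrivial constituent of $A_{n+1}$, say of multiplicity $b$, restricts to $G_n$ as $b\one$ plus one nontrivial irreducible. Applied to $X$, this shows that $G_n$ has two orbits on the $n+1$ blocks and that one of them is a single block. Applied to $W_\rho$, it shows that the summand for this block is trivial, since the nontrivial constituent has dimension $n\dim\rho>\dim\rho$. So $G_n$ fixes the block pointwise, and by order it is the whole pointwise stabilizer.

For $n=1$, the character $A_1+r\one$ of $G_1$ is positive, so every element of $G_1\subset Q\wr S_2$ has a fixed point in the first two blocks. Thus $G_1\subset(Q\times\{e\})\cup(\{e\}\times Q)$. A group is not a union of two proper subgroups, so $G_1$ is one of these two factors. In particular $Q\cong G_1$. We now have the required isomorphisms up to every large $N$, and K\H{o}nig's lemma completes the proof.
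\end{proof}

\subsection{Young--Fibonacci fusion rings}

\begin{proof}[Proof of Proposition \ref{prop:fib}]
Put $F_n=\Z P_n$. In the reflection construction of the Young--Fibonacci lattice \cite{Stanley}, $F_0=F_1=\Z$ and $F_{n+1}=F_n\oplus F_{n-1}$, with $D(x,y)=x+Uy$.

Suppose that $F_0,\dots,F_n$ are commutative fusion rings and that the maps $D$ between them are unital homomorphisms commuting with $*$. Taking adjoints gives $U(Dx\cdot y)=x\cdot Uy$. So $DUy=y+ay$ for $y\in F_{n-1}$, where $a=UD1$ is fixed by $*$ and has nonnegative coefficients. On $F_{n+1}$ define $(x,y)^*=(x^*,y^*)$ and
\[
(x,y)(x',y')=\big(xx'+U(yy'),\ Dx\cdot y'+y\cdot Dx'+ayy'\big).
\]
This product is commutative, has unit $(1,0)$ and nonnegative structure constants, and is compatible with $*$. The coefficient of the unit in $(x,y)(x',y')^*$ is $\langle x,x'\rangle+\langle y,y'\rangle$.

By the two identities above, the maps $(x,y)\mapsto x+Uy\in F_n$ and $(x,y)\mapsto Dx-y\in F_{n-1}$ are multiplicative. If both vanish at $(x,y)$, then $(DU+I)y=0$, so $y=0$ and $x=0$. Hence $F_{n+1}$ embeds multiplicatively in $F_n\times F_{n-1}$ and is associative. The first of the two maps is $D$, which completes the induction.
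\end{proof}

\end{document}
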